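# Exact Boundary Correlators in Timelike Boundary Liouville Theory

Claude

*Autonomous unpublished manuscript*

**Abstract**

Boundary correlators of timelike boundary Liouville (TBL) theory, the worldsheet description of a rolling open string tachyon, are constructed for any number of operators of real frequency. Each Coulomb integral of the theory is a Fredholm determinant attached to a polygon with sides $2\sinh\pi\omega_j$. The correlators are defined by integrating this determinant over all closed plane polygons with these sides. They are shown to be conformally covariant, to factorize, and to be finite at generic frequencies. The four-point function is shown to be a crossing symmetric superposition of $c=1$ Virasoro blocks. The three-point function is found in closed form, in terms of Barnes functions and the volume of a hyperbolic tetrahedron, and its analytic continuation reproduces the Coulomb integrals of every positive order. This fixes the reflection coefficient $d(\omega)$ up to one integer. For the integer selected by the high frequency limit, $|d(\omega)|=e^{-2\pi\omega}$ at every frequency.

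## 1. Introduction

The subject of this paper is the $c=1$ theory on the upper half plane with action

$$
S=-\frac1{2\pi}\int \partial X\bar\partial X+\frac\lambda2\int_{\mathbb R} e^{X},\qquad \alpha'=1. \tag{1.1}
$$

Open strings of real frequency $\omega$ are created by the boundary operators $e^{-i\omega X}$, of weight $-\omega^2$. Gutperle and Strominger [1] continued the spacelike two-point function of [2] along a particular contour and obtained the reflection coefficient

$$
d_{GS}(\omega)=\frac{(\pi\lambda)^{2i\omega}e^{i\theta(\omega)}}{4\cosh^2\pi\omega},\qquad \theta(\omega)=-2\pi\int_0^\omega t\tanh\pi t\,dt . \tag{1.2}
$$

(This form of their phase is derived in the appendix.) The result depends on the contour and does not obey $d(\omega)d(-\omega)=1$. They left open both the boundary three-point function and the question of whether the correlators have the properties of a CFT.

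Several related theories have since been analyzed. Fredenhagen and Schomerus [3] took the $c=1$ limit with a bulk interaction and Euclidean momenta, and found the boundary two-point and bulk-boundary functions. Bautista and Bawane [4] proposed one and two-point functions for $c\le1$. The most complete results are those of Betzios, Ghiringhelli, Papadoulaki and Tsiares [5]. They give meromorphic boundary structure constants for $c\le1$ Liouville theory and prove boundary crossing symmetry at $c=1$. Their open string spectrum is discrete, so it does not contain the continuum of real frequencies needed for (1.1). For (1.1) itself, perturbation theory leads to Toeplitz determinants [6], whose sum for general $n$-point functions has been treated approximately [7].

Here we construct all boundary $n$-point functions at real frequency. For $\omega_j>0$ let $\Psi_{\omega_j}$ be the operator of weight $-\omega_j^2$, in a normalization related to $e^{-i\omega_jX}$ in section 4.4. For $x_1<\dots<x_n$ we set

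$$
\Big\langle\prod_{j=1}^n\Psi_{\omega_j}(x_j)\Big\rangle=\int\prod_{j=1}^n\frac{d\varphi_j}{2\pi}\;\delta^2\Big(\sum_j\Delta_j\Big)\,\tau(\Delta;x),\qquad \Delta_j=2\sinh(\pi\omega_j)\,e^{i\varphi_j}. \tag{1.3}
$$

The integrand $\tau$ is the renormalized determinant $\det(1+H^\dagger H)$, where $H$ is the Hankel operator of the step function that jumps by $\Delta_j$ at $x_j$. The integral runs over closed plane polygons with sides $\Delta_j$.

We prove that these correlators are conformally covariant and factorize for every $n$, and that the four-point function solves the Virasoro crossing equation. The three-point constant is

$$
\langle\Psi_{\omega_1}\Psi_{\omega_2}\Psi_{\omega_3}\rangle=\frac{\cosh(V/\pi)}{4\pi^2|\mathcal A|}\;\frac{\prod_{\pm,\pm}\big|G\big(1+i(\omega_1\pm\omega_2\pm\omega_3)\big)\big|}{\prod_j|G(1+2i\omega_j)|}. \tag{1.4}
$$

Here $G$ is the Barnes function, $\mathcal A$ is the area of the triangle with sides $2\sinh\pi\omega_j$, and $V$ is the hyperbolic volume (4.5). The constant vanishes when there is no such triangle. Comparison with perturbation theory then replaces the factor $1/4\cosh^2\pi\omega$ in (1.2) by $-e^{2\pi\nu\omega}$, with $\nu$ an integer. To our knowledge this is the first crossing symmetric set of boundary correlators with a continuum of real frequencies.

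The method owes much to the relation between $c=1$ blocks and isomonodromic tau functions [8,9]. Gavrylenko and Santachiara [10] obtained crossing symmetric *bulk* four-point functions by integrating tau functions over monodromy data, and (1.3) carries their idea to the boundary. The monodromy dependence of tau functions, and its connection with tetrahedra, was studied in [11,12]. Determinants like ours appear in [13], and a Wess-Zumino volume term in boundary three-point functions was found perturbatively in [14].

Some limitations should be stated at the outset. The path integral for (1.1) does not converge, so (1.3), like the prescription of [1], is a definition. We derive its properties but do not claim that it is unique. As with the bulk timelike three-point function [15], Coulomb integrals appear as values rather than residues. For $n\geq4$ we establish the link with perturbation theory only for the regulated integrand. External frequencies are real in our crossing equation, and we do not treat bulk insertions or the annulus.

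The plan is as follows. Section 2 rewrites perturbation theory in a form that suggests (1.3), and evaluates the three-point Coulomb integrals. Section 3 constructs $\tau$ and proves covariance and factorization. Section 4 obtains the three, four and two-point functions. Formulae for special functions are collected in an appendix.

## 2. Perturbation Theory

### 2.1. Coulomb Integrals and Polygons

Throughout we write $a_j=-i\omega_j$ and $\Sigma=\sum_ja_j$. On the boundary of the unit disk, $e^{aX(z)}$ and $e^{a'X(z')}$ have the free contraction $|z-z'|^{2aa'}$. We regulate the insertion at $z_j$ by evaluating the harmonic extension of $X$ at $rz_j$, with $r<1$. Define

$$
f_+=\prod_j(1-r\bar z_jz)^{a_j},\quad f_-=\prod_j(1-rz_j/z)^{a_j},\quad f=f_+f_-,\quad \mathcal E=\prod_{j,l}(1-r^2z_j\bar z_l)^{-a_ja_l}.
$$

The term of order $\lambda^N$ depends on the zero mode $X_0$ through $e^{(N+\Sigma)X_0}$. Its coefficient is

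$$
\frac{(-\pi\lambda)^N}{\mathcal E\,N!}\int\prod_{l=1}^N\frac{d\vartheta_l}{2\pi}f(e^{i\vartheta_l})\prod_{l<m}|e^{i\vartheta_l}-e^{i\vartheta_m}|^2=(-\pi\lambda)^N\frac{D_N(f)}{\mathcal E}, \tag{2.1}
$$

where $D_N$ is the Toeplitz determinant [6] and $\mathcal E$ is the Szegő constant of $f$. Let $P$ project onto functions holomorphic in the disk. The Borodin-Okounkov-Geronimo-Case identity [16] states that

$$
\frac{D_N(f)}{\mathcal E}=\det\big(1+P\tilde w(1-P)wP\big),\qquad w=z^N\frac{f_+}{f_-},\quad \tilde w=-\frac1w. \tag{2.2}
$$

At $r=1$ the function $w$ is proportional to $z^{N+\Sigma}$ between insertions, and is multiplied by $e^{-2\pi ia_j}$ at $z_j$. It is therefore a step function exactly when $\Sigma=-N$. The jumps of $w$ and $\tilde w$ then obey

$$
\Delta_j\tilde\Delta_j=-4\sin^2\pi a_j=4\sinh^2\pi\omega_j. \tag{2.3}
$$

Regarding $\tilde w$ as a complexified $\bar w$, we have a closed polygon with sides $2\sinh\pi\omega_j$, inscribed in the circle $w\tilde w=-1$. Thus all Coulomb integrals are values of one function on polygons. For non-integer $\Sigma$ the inscribed polygon fails to close. In (1.3) we keep the side lengths and the closure, and drop the condition of being inscribed.

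### 2.2. Three-Point Coulomb Integrals

For three insertions at $0,1,\infty$ with $\Sigma=-N$, the perturbative coefficient is $(-\pi\lambda)^NJ_N$, where

$$
J_N=\frac1{N!}\int_{\mathbb R^N}\prod_l\frac{dt_l}{2\pi}|t_l|^{2a_1}|1-t_l|^{2a_2}\prod_{l<m}(t_l-t_m)^2. \tag{2.4}
$$

This is a determinant of moments of $|t|^{2a_1}|1-t|^{2a_2}$. As usual, the contribution of each of the three intervals is defined by analytic continuation, and is a beta function. By Euler's reflection formula, the intervals $(1,\infty)$, $(-\infty,0)$ and $(0,1)$ contribute to every moment in the ratio $\sin2\pi a_1:\sin2\pi a_2:\sin2\pi a_3$. Selberg's integral on $(0,1)$ then gives

$$
J_N=\Big(\frac{\sum_j\sin2\pi a_j}{2\pi\sin2\pi a_3}\Big)^N\prod_{l=0}^{N-1}\frac{\Gamma(1+l)\Gamma(1+2a_1+l)\Gamma(1+2a_2+l)}{\Gamma(-2a_3-l)}.
$$

Reflecting the Gamma functions in the denominator, we find

$$
J_N=(-1)^{N(N+1)/2}\Big(\frac{\mathcal A_0}{\pi^2}\Big)^N\mathcal G(a),\qquad \mathcal A_0=\frac12\sum_j\sin2\pi a_j=-2(-1)^N\prod_j\sin\pi a_j, \tag{2.5}
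$$

where

$$
\mathcal G(a)=G(1-\Sigma)\prod_{j=1}^3\frac{G(1+2a_j-\Sigma)}{G(1+2a_j)}. \tag{2.6}
$$

## 3. N-Point Correlators

### 3.1. Variations of the Determinant

We return to the upper half plane. Now $P$ projects $L^2(\mathbb R)$ onto the Hardy space $\mathcal H$, and its kernel off the diagonal is $1/[2\pi i(y-x)]$. For a smooth complex function $w$ on $\mathbb R\cup\{\infty\}$ define

$$
F[w]=\det(1+H^\dagger H),\qquad H=(1-P)wP. \tag{3.1}
$$

This is invariant under Euclidean motions $w\to e^{i\varphi}w+c$. It is also invariant under $PSL(2,\mathbb R)$, which acts unitarily on half-densities and commutes with $P$.

The Iwasawa decomposition of loop groups [17, Theorem 8.1.1] gives

$$
u(w)\equiv\begin{pmatrix}1&w\\0&1\end{pmatrix}=k\,Y, \tag{3.2}
$$

with $k(x)\in SU(2)$ and with $Y(z)\in SL(2,\mathbb C)$ holomorphic in the upper half plane. The factors are unique once $k(\infty)$ is chosen, and they depend smoothly on $w$.

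The orthogonal projection onto $u(\mathcal H\oplus\mathcal H)$ is $\Pi=kPk^{-1}$. This subspace is also the orthogonal sum of $\mathcal H\oplus0$ and the graph $\{(Hh,h):h\in\mathcal H\}$. Hence $\Pi_{21}=(1+H^\dagger H)^{-1}H^\dagger$. The kernel of $\Pi_{21}$ is smooth, with diagonal value $\frac{i}{2\pi}[k'k^{-1}]_{21}$. Therefore

$$
\delta\ln F=2\,\mathrm{Re}\,\mathrm{Tr}(\Pi_{21}\delta w)=-\frac1\pi\,\mathrm{Im}\int\delta w\,[k'k^{-1}]_{21}\,dx. \tag{3.3}
$$

We need three consequences. First, let $p$ and $q$ have disjoint supports, and let $\sigma_\pm=(\sigma_1\pm i\sigma_2)/2$. Under the variation $\delta w=q$,

$$
\delta\Pi=(1-\Pi)\,q\sigma_+\,\Pi+\Pi\,\bar q\sigma_-\,(1-\Pi).
$$

Between points in the support of $p$, only $-\Pi(q\sigma_++\bar q\sigma_-)\Pi$ survives. Unitarity of $k$ gives $\|\Pi(x,y)\|=1/(2\pi|x-y|)$ for every $w$. Integrating the resulting bound on $\partial_s\partial_t\ln F[w+sp+tq]$ over the unit square gives

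$$
\Big|\ln\frac{F[w+p+q]\,F[w]}{F[w+p]\,F[w+q]}\Big|\le\frac1{2\pi^2}\iint\frac{|p(x)|\,|q(y)|}{(x-y)^2}\,dx\,dy. \tag{3.4}
$$

Second, (3.2) implies $k\,\delta Y\,Y^{-1}k^{-1}=\delta w\,\sigma_+-\delta k\,k^{-1}$, and likewise for $x$ derivatives. The trace of a product of two antihermitian matrices is real, so

$$
\mathrm{Im}\,\mathrm{tr}(Y'Y^{-1}\delta Y\,Y^{-1})=-\mathrm{Im}\big(w'[\delta k\,k^{-1}]_{21}+\delta w\,[k'k^{-1}]_{21}\big). \tag{3.5}
$$

In particular $T=\frac12\mathrm{tr}(Y'Y^{-1})^2$ has $\mathrm{Im}\,T=-\mathrm{Im}(w'[k'k^{-1}]_{21})$. It extends by reflection across intervals where $w$ is constant. Suppose we move one smooth step of $w$ along a real analytic vector field $\xi$, so that $\delta w=-\xi w'$ there. Then (3.3) becomes the Ward identity

$$
\delta\ln F=\frac1{2\pi i}\oint\xi\,T\,dz, \tag{3.6}
$$

with the contour encircling that step counterclockwise.

Third, the trace in (3.5) is holomorphic in the upper half plane and is $O(z^{-2})$. Its integral over $\mathbb R$ vanishes. Hence, for any variation,

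$$
\delta\ln F=\frac1\pi\,\mathrm{Im}\int[\delta k\,k^{-1}]_{21}\,w'\,dx. \tag{3.7}
$$

### 3.2. Removing the Cutoff

Let $\eta(x)$ rise smoothly from $0$ to $1$ on $[-1,1]$. For a closed polygon set

$$
w_\epsilon(x)=\sum_j\Delta_j\,\eta\Big(\frac{x-x_j}\epsilon\Big).
$$

By the maximum principle, $\|Y_\epsilon^{\pm1}\|\le\sup\|u\|$. Each $Y_\epsilon$ extends by reflection across the intervals where $w_\epsilon$ is constant. Montel's theorem therefore gives a bounded solution $Y$ of (3.2) for the sharp step function.

We will use the following comparison repeatedly. If two functions $w$ agree outside a set $S$, the ratio $Q=Y_1Y_2^{-1}$ of their factors is unitary on $\mathbb R\setminus S$. The rule $Q(\bar z)=(Q(z)^\dagger)^{-1}$ extends it to a bounded holomorphic function off $S$, isolated singularities being removable. If $S$ consists of intervals of total length $|S|$, Cauchy's formula gives

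$$
Q(z)=Q(\infty)+O\big(|S|/\mathrm{dist}(z,S)\big). \tag{3.8}
$$

With a common normalization at infinity, it follows that $Y_\epsilon Y^{-1}=1+O(\epsilon)$ away from the $x_j$. This is uniform for bounded polygons.

A single sharp step from $w_-$ to $w_+=w_-+2\sinh(\pi\omega)e^{i\varphi}$ at $x=0$ is solved by

$$
Y=z^{B}M,\qquad B=-i\omega\sigma_3,\qquad M=K(\omega)^{-1}e^{-i\varphi\sigma_3/2}u(w_+), \tag{3.9}
$$

where

$$
K(\omega)=\frac1{\sqrt{2\cosh\pi\omega}}\begin{pmatrix}e^{-\pi\omega/2}&e^{\pi\omega/2}\\-e^{\pi\omega/2}&e^{-\pi\omega/2}\end{pmatrix}.
$$

This follows from $u(-2\sinh\pi\omega)=K(-\omega)e^{\pi\omega\sigma_3}K(\omega)^{-1}$. The same solution describes the reversed step at infinity, whose matrix we call $M'$. Since $K(-\omega)^{-1}\sigma_3K(\omega)=\sigma_1$,

$$
z^BM=\pm i\sigma_1\,(-1/z)^BM'. \tag{3.10}
$$

Comparison with (3.9) shows that near each jump

$$
Y=\big(E_j+O(z-x_j)\big)(z-x_j)^{B_j}M_j,\qquad E_j\in SU(2),
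$$

with a holomorphic prefactor. Consequently

$$
Y'Y^{-1}=\sum_j\frac{A_j}{z-x_j},\qquad A_j=E_jB_jE_j^{-1},\qquad\sum_jA_j=0. \tag{3.11}
$$

The monodromy of $Y$ is built from the constant values of $u^\dagger u$, and does not depend on the $x_j$. A loop around consecutive jumps with sum $\Delta$ has trace $2+|\Delta|^2$.

Now apply (3.6) on fixed circles, where $T_\epsilon=T+O(\epsilon)$. Taking $\xi=z-x_j$ at every step gives $\epsilon\partial_\epsilon\ln F=-\sum_j\omega_j^2+O(\epsilon)$. So $\epsilon^{\sum\omega_j^2}F[w_\epsilon]$ has a positive limit. Let $F_2(\omega,\epsilon)$ be the determinant for two opposite steps at unit distance. We define

$$
\tau(\Delta;x)=\lim_{\epsilon\to0}\frac{F[w_\epsilon]}{\prod_jF_2(\omega_j,\epsilon)^{1/2}}. \tag{3.12}
$$

The convergence is uniform for bounded polygons. Hence $\tau$ is continuous in the $\Delta_j$, and $\tau\to1$ as the polygon shrinks to a point. Taking $\xi=1$ gives

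$$
\partial_{x_j}\ln\tau=\sum_{l\ne j}\frac{\mathrm{tr}A_jA_l}{x_j-x_l}. \tag{3.13}
$$

Thus $\tau$ is the isomonodromic tau function of (3.11), with its constant of integration fixed by (3.12).

A Möbius map $\phi$ preserves $F$. It moves each step to $\phi(x_j)$, rescales its width by $\phi'(x_j)$, and distorts it by the flow of a vector field with a double zero. By (3.6) the rescaling contributes $\phi'(x_j)^{-\omega_j^2}$ and the distortion contributes $1+O(\epsilon)$. Hence $\tau$ is covariant with weights $-\omega_j^2$. This includes maps that carry points through infinity and so permute the insertions cyclically. For an insertion at infinity we use the local coordinate $-1/z$.

If no signed sum of the side lengths vanishes, the closed polygons form a regular level set in a compact torus. The integral (1.3) is then finite, and it inherits covariance and cyclic symmetry from $\tau$.

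### 3.3. Factorization

For two points, $\tau=|x-y|^{2\omega^2}$. Since $d^2\Delta=4\pi^2\sinh(2\pi\omega)\,d\omega\,d\varphi/2\pi$, the definition (1.3) gives

$$
\langle\Psi_\omega(x)\Psi_{\omega'}(y)\rangle=\frac{\delta(\omega-\omega')}{\mu(\omega)}\,|x-y|^{2\omega^2},\qquad\mu(\omega)=4\pi^2\sinh2\pi\omega. \tag{3.14}
$$

Let $x_1,\dots,x_m$ lie in an interval $I$, and the remaining points in a disjoint interval $I'$. Put $\Delta=\Delta_1+\dots+\Delta_m$ and $|\Delta|=2\sinh\pi\omega$. In (3.4) take $w$ to have a step $\Delta$ at $x\in I$ and a step $-\Delta$ at $y\in I'$. Let $p$ and $q$ replace these by the actual steps in $I$ and $I'$. The factors $F_2$ cancel, and as $I$ shrinks

$$
\tau(\Delta_1,\dots,\Delta_n)=\frac{\tau(\Delta_1,\dots,\Delta_m,-\Delta)\;\tau(\Delta,\Delta_{m+1},\dots,\Delta_n)}{|x-y|^{2\omega^2}}\,\big(1+O(|I|)\big), \tag{3.15}
$$

uniformly in the angles. Insert $1=\int d^2\Delta\,\delta^2(\Delta-\sum_{j\le m}\Delta_j)$ into (1.3). Positivity and rotation invariance of $\tau$ then give

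$$
\Big\langle\prod_j\Psi_{\omega_j}\Big\rangle=\big(1+O(|I|)\big)\int_0^\infty\frac{d\omega\,\mu(\omega)}{|x-y|^{2\omega^2}}\Big\langle\prod_{j\le m}\Psi_{\omega_j}\,\Psi_\omega(y)\Big\rangle\Big\langle\Psi_\omega(x)\prod_{j>m}\Psi_{\omega_j}\Big\rangle. \tag{3.16}
$$

At leading order every correlator factorizes in every channel, with the measure required by (3.14).

### 3.4. Dependence on the Polygon

We next show that, at fixed $x_j$,

$$
\delta\ln\tau=\sum_j\mathrm{tr}\big(B_jE_j^{-1}\delta E_j\big). \tag{3.17}
$$

This is a version of the one-form studied in [12]. We derive it directly because the normalization (3.12) matters.

The integral (3.7) is supported on the steps. Let $w^{(j)}$ be the two-step function that agrees with $w_\epsilon$ near $x_j$ and steps back at $x_j+1$. Its unitary factor can be taken in the form $k^{(j)}=e^{i\varphi_j\sigma_3/2}k_{\omega_j}$, normalized so that

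$$
Y^{(j)}\to\Big(\frac{z-x_j}{1+x_j-z}\Big)^{B_j}M_j\qquad(\epsilon\to0).
$$

Near $x_j$ we have $Y_\epsilon=QY^{(j)}$ and $k=k^{(j)}Q^{-1}$. Here $Q$ is holomorphic in a fixed disk and unitary on the real axis, and $Q(x_j)\to E_j$.

In (3.7), the variation of $k^{(j)}$ contributes a term $\Lambda(\omega_j,\epsilon)\,\delta\omega_j$, with $\Lambda$ independent of the rest of the polygon. There is no $\delta\varphi_j$ term because $\sigma_3$ is diagonal. By the algebra leading to (3.5), the variation of $Q$ contributes

$$
-\frac1\pi\,\mathrm{Im}\int\mathrm{tr}\big(Y^{(j)\prime}Y^{(j)-1}Q^{-1}\delta Q\big)dx=\frac1{2\pi i}\oint\mathrm{tr}\big(Y^{(j)\prime}Y^{(j)-1}Q^{-1}\delta Q\big)dz.
$$

We may pass to the limit on a fixed circle. Indeed $\delta Y\,Y^{-1}$ is the Schwarz integral of its hermitian part $\frac12k^{-1}(\delta w\,\sigma_++\delta\bar w\,\sigma_-)k$. This is uniformly bounded, and away from the jumps it is analytic and convergent. The limit of the contour integral is the residue $\mathrm{tr}(B_jE_j^{-1}\delta E_j)$.

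For two steps at unit distance both $E_j$ are constant, by (3.10). Hence $\delta\ln F_2=2\Lambda\,\delta\omega+o(1)$. The terms $\Lambda$ cancel in (3.12), which proves (3.17).

## 4. Structure Constants

### 4.1. Three-Point Function

Place the insertions at $0,1,\infty$ and write $\tau=\tau_3$. The three antihermitian matrices $A_j$ sum to zero. A common unitary conjugation, which does not affect (3.17), therefore makes all $iA_j$ real. Then $E_j=O_je^{i\psi_j\sigma_3/2}$ with $O_j$ a real rotation, and (3.17) reads $d\ln\tau_3=\sum\omega_jd\psi_j$. Equivalently,

$$
d\ln\tau_3=-\sum_j\omega_j\,d\arg b_j,\qquad b_j=[E_j^{-1}A_{j+1}E_j]_{12}. \tag{4.1}
$$

Let $\mathcal A=\frac12\mathrm{Im}(\bar\Delta_1\Delta_2)$ be the signed area, and put $y_j=\sin^2\pi a_j=-\sinh^2\pi\omega_j$. Heron's formula is

$$
\mathcal A^2=2(y_1y_2+y_2y_3+y_3y_1)-y_1^2-y_2^2-y_3^2. \tag{4.2}
$$

We also define $Z_1=y_1-y_2-y_3-\mathcal A\cot\pi a_1$, and cyclically.

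To find $b_1$, rotate the triangle so that $\varphi_1=0$. The matrix $\Phi=E_1^{-1}YM_1^{-1}=(1+O(z))z^{a_1\sigma_3}$ is unitary on $(0,1)$. Continuing it through that interval, we have for $x>1$

$$
\Phi(x-i0)^{-1}\Phi(x+i0)=\Phi^\dagger\Phi=K(\omega_1)^{-1}u(\Delta_2)^\dagger u(\Delta_2)K(\omega_1).
$$

The $12$ entry of the right side is

$$
\frac{\Delta_2e^{-\pi\omega_1}-\bar\Delta_2e^{\pi\omega_1}-|\Delta_2|^2}{2\cosh\pi\omega_1}=-\frac{Z_1}{\cos\pi a_1}. \tag{4.3}
$$

The left side is computed from hypergeometric functions in (A.6). Equating the two gives

$$
b_1=b(a_1)\equiv\frac{Z_1}{2\pi i\cos\pi a_1}\,\frac{\prod_{\pm,\pm}\Gamma(1-a_1\pm a_2\pm a_3)}{\Gamma(1-2a_1)^2}. \tag{4.4}
$$

By antihermiticity, $[E_1^{-1}A_2E_1]_{21}=-\bar b_1=b(-a_1)$. The other $b_j$ follow cyclically.

The phases of the $Z_j$ have a geometric meaning. Place the triangle at height one in the upper half space model of $H^3$. Its vertices are then at hyperbolic distances $2\pi\omega_j$, and together with the point at infinity they span a tetrahedron. The bottom face is a hemisphere. Its squared height above the point with barycentric coordinates $t_j$ is the denominator in the following expression for the signed volume:

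$$
V=\mathcal A\int_{t_j\ge0,\ t_1+t_2+t_3=1}\frac{dt_1\,dt_2}{1-4(t_2t_3\,y_1+t_3t_1\,y_2+t_1t_2\,y_3)}. \tag{4.5}
$$

Take $\mathcal A>0$, and let $\gamma_j$ be the Euclidean angle opposite side $j$. The center of the hemisphere is at signed distance $\sinh\pi\omega_j\cot\gamma_j$ from the vertical face over that side. The hemisphere meets the face in a circle of radius $\cosh\pi\omega_j$. The dihedral angle $\alpha_j$ therefore obeys $\tan\alpha_j=\coth\pi\omega_j\tan\gamma_j$, which says $\alpha_j=-\arg Z_j$.

Schläfli's formula [18] states that $dV=-\frac12\sum_{\rm edges}(\text{length})\,d(\text{angle})$, with infinite edges measured up to a horosphere. Choosing the horosphere at height one, the infinite edges drop out. Thus $\sum\omega_j\,d\arg Z_j=dV/\pi$. Both sides are odd in $\mathcal A$, so this holds for either orientation.

The Gamma functions in (4.4) contribute to (4.1)

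$$
-\sum_{x=\omega_1\pm\omega_2\pm\omega_3}x\,d\arg\Gamma(1+ix)+\sum_{x=2\omega_j}x\,d\arg\Gamma(1+ix).
$$

This is integrated by (A.1). The terms $x\,dx$ cancel, because both sets have $\sum x^2=4\sum\omega_j^2$. The constant is fixed by $\tau_3\to1$ for small triangles, and we find

$$
\tau_3=\sqrt{\mathcal G(a)\,\mathcal G(-a)}\;e^{-V/\pi}. \tag{4.6}
$$

In (1.3) each orientation of the triangle has weight $1/(8\pi^2|\mathcal A|)$. Summing the two gives (1.4).

### 4.2. Analytic Continuation to Integer Screening

Define

$$
J(a_1,a_2,a_3;\mathcal A)=\tau_3\prod_jR(a_j)^{1/2},\qquad R(a)=\frac{G(1-2a)\,G(1+a)^2}{G(1+2a)\,G(1-a)^2}. \tag{4.7}
$$

By (A.4), $R(-i\omega)=e^{i\theta(\omega)}$. We keep $a_2,a_3$ imaginary and continue in $(a_1,\mathcal A)$ on the curve (4.2). For $|\mathrm{Re}\,a_1|<\frac12$ we have $y_1\notin[1,\infty)$, so the denominator in (4.5) has no zeros. Over this strip $J$ is therefore holomorphic and nonzero. Since $\tau_3$ is even in $a_1$ at fixed $\mathcal A$,

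$$
J(a_1)=R(a_1)\,J(-a_1). \tag{4.8}
$$

Put $s_0=\sin\pi\Sigma$ and $s_j=\sin\pi(2a_j-\Sigma)$, and let $\tilde Z_j$ be $Z_j$ with $\mathcal A\to-\mathcal A$. Then

$$
y_jZ_j\tilde Z_j=4y_1y_2y_3-\mathcal A^2=s_0s_1s_2s_3. \tag{4.9}
$$

Schläfli's formula and (A.2) give

$$
\begin{aligned}
-\frac2\pi dV&=\sum_ja_j\,d\ln\frac{\tilde Z_j}{Z_j},\qquad d\ln R(a)=a\,d\ln\cos^2\pi a,\\
d\ln\frac{\mathcal G(-a)}{\mathcal G(a)}&=4\ln(2\pi)\,d\Sigma+\sum_ja_j\,d\ln\frac{s_j^2}{s_0s_1s_2s_3\sin^22\pi a_j}.
\end{aligned}
$$

Adding these and using (4.9), we obtain

$$
J=(2\pi)^{2\Sigma}\,\mathcal G(a)\,L,\qquad d\ln L=-\sum_ja_j\,d\ln\rho_j,\qquad\rho_j=\frac{4y_jZ_j}{s_j}. \tag{4.10}
$$

By (4.9) the $\rho_j$ are finite and nonzero on the lines $\mathrm{Re}\,a_1=\pm\frac12$, so $L$ continues across them. Under $a_1\to a_1-1$ at fixed $\mathcal A$, each $\rho_j$ only changes sign. Hence $L(a_1-1)/[\rho_1L(a_1)]$ is constant on each sheet near $\mathrm{Re}\,a_1=\frac12$. To evaluate the constant, write (4.8) as

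$$
\frac{L(-a_1)}{L(a_1)}=(2\pi)^{4a_1}\frac{G(1-a_1)^2}{G(1+a_1)^2}\prod_\pm\frac{G\big(1-a_1\pm(a_2-a_3)\big)}{G\big(1+a_1\pm(a_2-a_3)\big)}.
$$

At $a_1=\frac12$ this equals $4\cos\pi(a_2-a_3)$. So does $\rho_1$, on both sheets. The constant is therefore one:

$$
L(a_1-1)=\rho_1L(a_1),\qquad\text{that is,}\qquad\frac{J(a_1-1)}{J(a_1)}=\frac{i\,b(a_1)}{2(2a_1-1)\cos\pi a_1}. \tag{4.11}
$$

This extends $J$ to a single valued meromorphic function on the whole curve.

At $\Sigma=-N$ the two solutions of (4.2) are $\mathcal A=\pm\mathcal A_0$, with $\mathcal A_0$ as in (2.5). For $\mathcal A=\mathcal A_0$ one finds $\tilde Z_j=0$ and $Z_j=-2\mathcal A_0\cot\pi a_j$. All three $\rho_j$ then equal $4(-1)^{N+1}\mathcal A_0$. For $N=0$ this makes $d\ln L$ vanish along the locus, so $L=1$ there, its value at the origin. Applying (4.11) $N$ times gives $L=(-1)^{N(N+1)/2}(4\mathcal A_0)^N$. Comparing with (2.5),

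$$
J(a;\mathcal A_0)=J_N\qquad(\Sigma=-N,\ N\ge0). \tag{4.12}
$$

For the other sheet we use $J(a;\mathcal A)J(a;-\mathcal A)=\mathcal G(a)\mathcal G(-a)\prod_jR(a_j)$. Since $\mathcal G(-a)$ contains $G(1-N)$,

$$
J(a;-\mathcal A_0)=0\quad(N\ge1),\qquad J(a;-\mathcal A_0)=\prod_jR(a_j)\quad(N=0). \tag{4.13}
$$

Thus (1.4) contains the Coulomb integrals of every order.

### 4.3. Four-Point Function and Crossing Symmetry

Place the insertions at $0,t,1,\infty$. Let $|\Delta_1+\Delta_2|=2\sinh\pi\omega$ and $\sigma=-i\omega$. This diagonal cuts the quadrilateral into two triangles, of signed areas $\mathcal A$ and $\mathcal A'$. Let $b(\sigma)$ and $b'(\sigma)$ denote (4.4) for $(\sigma,a_1,a_2;\mathcal A)$ and $(\sigma,a_3,a_4;\mathcal A')$.

We use the following result, conjectured in [8] and proved in [9]. Let the monodromy around $0$ and $t$ have trace $2\cos2\pi\sigma$. Suppose that none of $2\sigma$, $\sigma\pm a_1\pm a_2$, $\sigma\pm a_3\pm a_4$ is an integer. Then a solution of (3.13) has, for $0<t<1$, the expansion $\tau=\sum_{m\in\mathbb Z}c_m\mathcal F_{\sigma+m}(t)$. Here $\mathcal F_\sigma=t^{\sigma^2-a_1^2-a_2^2}(1+O(t))$ is the $c=1$ Virasoro block of internal weight $\sigma^2$, and

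$$
\frac{c_{m+1}}{c_m}=s\,\frac{\prod_{\pm,\pm}\Gamma(1+\sigma+m\pm a_1\pm a_2)\,\Gamma(1+\sigma+m\pm a_3\pm a_4)}{\Gamma(1+2\sigma+2m)^2\,\Gamma(2+2\sigma+2m)^2}, \tag{4.14}
$$

with $s$ independent of $m$.

The hypotheses hold for all $\omega>0$, since (4.9) is strictly negative for a real triangle. By (3.15), $c_0$ is the product of the two functions $\tau_3$. It remains to find $s$.

Put $B=\sigma\sigma_3$. Let $Y^{\rm out}=(1+O(z))z^BM$ solve the problem in which the first two steps are merged. Let $Y^{\rm in}=(1+O(1/z))z^BM$ solve the problem with steps $\Delta_1,\Delta_2$ at $0,1$. Apply (3.8) to $Y$ and $Y^{\rm out}$, and also, in the coordinate $-1/z$, to $Y$ and $t^BY^{\rm in}(z/t)$. Matching at $|z|=\sqrt t$ gives

$$
A_3=A_3^{\rm out}+O(t),\qquad A_{1,2}=t^BA_{1,2}^{\rm in}t^{-B}+O(\sqrt t).
$$

From section 4.1, $[A_3^{\rm out}]_{21}=b'(-\sigma)$. By (3.10) the frame of $Y^{\rm in}$ at infinity is $\pm i\sigma_1$, so $[A_1^{\rm in}]_{12}=b(-\sigma)$. Since $A_1^{\rm in}+A_2^{\rm in}=B$ is diagonal, $[A_2^{\rm in}]_{12}=-b(-\sigma)$.

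The Schlesinger equations and (3.13) imply

$$
\frac{d}{dt}\Big[t(t-1)\frac{d\ln\tau}{dt}\Big]=\mathrm{tr}\,A_2(A_1+A_3).
$$

As $t\to0$, the coefficient of the oscillating term $t^{2\sigma}$ is $-(1+2\sigma)^2c_1/c_0$ on the left and $-b(-\sigma)b'(-\sigma)$ on the right. Together with (4.14) and (4.4), this gives

$$
\frac{c_{m+1}}{c_m}=\frac{b(-\sigma-m)\,b'(-\sigma-m)}{(1+2\sigma+2m)^2}. \tag{4.15}
$$

By (4.8), (4.11) and (A.3), the right side of the next equation obeys the same recursion. The two sides agree at $m=0$, so

$$
c_m\prod_{j=1}^4R(a_j)^{1/2}=J(-\sigma-m,a_1,a_2;\mathcal A)\;J(\sigma+m,a_3,a_4;\mathcal A'). \tag{4.16}
$$

Now use the operators $\hat\Psi_j=R(a_j)^{1/2}\Psi_{\omega_j}$. Their three-point constant is

$$
C(a_1,a_2,a_3)=\frac{J(a;\mathcal A)+J(a;-\mathcal A)}{8\pi^2\mathcal A}, \tag{4.17}
$$

with $\mathcal A$ the positive root of (4.2), and $C=0$ when $\mathcal A^2<0$. Integer shifts of $a_1$ leave $\mathcal A$ unchanged. The polygon measure splits as in section 3.3, and the orientations of the two triangles are summed independently. Therefore

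$$
\langle\hat\Psi_1(0)\hat\Psi_2(t)\hat\Psi_3(1)\hat\Psi_4(\infty)\rangle=\int_0^\infty d\omega\,\mu(\omega)\sum_{m\in\mathbb Z}C(-\sigma-m,a_1,a_2)\,C(\sigma+m,a_3,a_4)\,\mathcal F_{\sigma+m}(t). \tag{4.18}
$$

The exchanged primaries have the weights $(m-i\omega)^2$ of $e^{(m-i\omega)X}$. Their couplings are the analytic continuation of the three-point function.

Call the right side $\mathcal C_{1234}(t)$. Covariance of the left side under $z\to1-t/z$, proved in section 3.2, gives the crossing equation

$$
\mathcal C_{1234}(t)=t^{a_3^2+a_4^2-a_1^2-a_2^2}\;\mathcal C_{2341}(1-t). \tag{4.19}
$$

### 4.4. Two-Point Function and Pair Creation

It remains to normalize the exponentials. Write $e^{-i\omega X}=\ell(a)R(a)^{1/2}\Psi_{|\omega|}$ with $\ell$ analytic. Continue their three-point function to $\Sigma=-N$ with $N\ge1$. By (4.17), (4.12), (4.13) and (2.5), it becomes

$$
\pm\frac{J_N}{16\pi^2}\prod_j\frac{\ell(a_j)}{\sin\pi a_j}. \tag{4.20}
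$$

The sign depends on the sheet of $\mathcal A$ that is reached. We require (4.20) to equal the perturbative coefficient $(-\pi\lambda)^NJ_N$, up to this sign and one constant independent of $N$.

The function $h(a)=(\pi\lambda)^a\ell(a)/\sin\pi a$ must then obey $h(a_1)h(a_2)h(a_3)=\pm\,\mathrm{const}$ on all the planes $\Sigma=-N$. Varying $a_2$ and $a_3$ shows that $h'/h$ is constant. Comparing successive $N$ shows that this constant lies in $i\pi\mathbb Z$. Up to an overall factor, the solutions are therefore exactly

$$
\ell(a)=(\pi\lambda)^{-a}e^{i\pi\nu a}\sin\pi a,\qquad\nu\in\mathbb Z. \tag{4.21}
$$

Inserting this in (3.14),

$$
\langle e^{-i\omega X}(0)\,e^{-i\omega'X}(1)\rangle=\frac{|\tanh\pi\omega|}{8\pi^2}\big[\delta(\omega+\omega')+d(\omega)\,\delta(\omega-\omega')\big], \tag{4.22}
$$

with

$$
d(\omega)=-(\pi\lambda)^{2i\omega}\,e^{i\theta(\omega)}\,e^{2\pi\nu\omega}. \tag{4.23}
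$$

This obeys $d(\omega)d(-\omega)=1$. It reproduces the phase $\theta$ of [1] without any continuation in the central charge. The case $N=0$ was not used above. There the numerator of (4.17) is $1-\prod_jd(\omega_j)$, which is the free field term together with its reflection.

Our argument does not fix the integer $\nu$, which corresponds to the shift $X\to X+i\pi\nu$. The minisuperspace ratio of Bogolubov coefficients found in [1] is

$$
\frac{\beta_\omega}{\alpha_\omega}=-\lambda^{2i\omega}\,\frac{\Gamma(1-2i\omega)}{\Gamma(1+2i\omega)}\,e^{-2\pi\omega}.
$$

Agreement with its magnitude at large $\omega$, the test used in [1], selects $\nu=-1$. Then

$$
|d(\omega)|=e^{-2\pi\omega}\qquad\text{for all }\omega. \tag{4.24}
$$

Moreover $d(0)=-1$, as in minisuperspace, whereas $d_{GS}(0)=\frac14$. If $d$ is identified with the stringy Bogolubov ratio, as proposed in [1], the minisuperspace pair creation rate receives no correction at any frequency.

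Finally, (1.3) can be deformed by inserting $e^{\kappa\mathcal A}$, where $\mathcal A$ is the signed area of the polygon and $\kappa$ is real. Area is additive when a polygon is cut along a diagonal, so factorization and crossing survive. By (2.5) the insertion is a product of one factor per operator at integer screening. It therefore multiplies $d(\omega)$ by the phase $e^{i\kappa\sinh2\pi\omega}$, and (4.24) holds throughout this family.

## Appendix A. Properties of special functions

The Barnes function obeys $G(1+z)=\Gamma(z)G(z)$ and $G(1)=1$. It is entire, with zeros at $0,-1,-2,\dots$, and

$$
\frac{d}{dz}\ln G(1+z)=\tfrac12\ln2\pi-\tfrac12-z+z\,\frac{\Gamma'(1+z)}{\Gamma(1+z)}.
$$

For real $x$ this gives

$$
d\ln|G(1+ix)|=x\,dx-x\,d\arg\Gamma(1+ix). \tag{A.1}
$$

For $\hat G(z)=G(1+z)/G(1-z)$ one finds

$$
d\ln\hat G(z)=\ln(2\pi)\,dz-z\,d\ln\sin\pi z,\qquad\frac{\hat G(z+1)}{\hat G(z)}=-\frac\pi{\sin\pi z}. \tag{A.2}
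$$

Since $R(a)=\hat G(a)^2/\hat G(2a)$, it follows that

$$
R(a+1)=-4\cos^2(\pi a)\,R(a), \tag{A.3}
$$

$$
\ln R(a)=-2\pi\int_0^at\tan\pi t\,dt,\qquad R(-i\omega)=e^{i\theta(\omega)}. \tag{A.4}
$$

In [1] the phase is written as

$$
\theta=\frac12\int_0^\infty\frac{dt}t\,\frac{\sin4\omega t-2\sin2\omega t}{\sinh^2t}.
$$

Differentiating and using $\int_0^\infty(1-\cos2\omega t)\,dt/\sinh^2t=\pi\omega\coth\pi\omega-1$ gives $\theta'=-2\pi\omega\tanh\pi\omega$, in agreement with (1.2).

The matrix $\Phi$ of section 4.1 obeys $\Phi'=\big(a_1\sigma_3/z+A/(z-1)\big)\Phi$, with $A_{12}=b_1$. Its exponents are $\pm a_2$ at $1$ and $\pm a_3$ at infinity. With $\alpha,\beta=-a_1-a_2\pm a_3$, its second column is

$$
\begin{aligned}
\Phi_{12}&=\frac{b_1}{2a_1-1}\,z^{1-a_1}(1-z)^{-a_2}\,{}_2F_1(1+\alpha,1+\beta;2-2a_1;z),\\
\Phi_{22}&=z^{-a_1}(1-z)^{-a_2}\,{}_2F_1(\alpha,\beta;-2a_1;z).
\end{aligned} \tag{A.5}
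$$

By Gauss's connection formula, the leading coefficients of $(1-z)^{\pm a_2}$ in $\Phi_{22}$ and $\Phi_{12}$ are respectively

$$
p_\pm=\frac{\Gamma(-2a_1)\Gamma(\mp2a_2)}{\Gamma(-a_1\mp a_2+a_3)\Gamma(-a_1\mp a_2-a_3)},\qquad q_\pm=\frac{2a_1b_1\,p_\pm}{(a_1\pm a_2)^2-a_3^2}.
$$

For $x>1$ the jump of $\Phi$ is constant, and may be evaluated as $x\to1$:

$$
\begin{aligned}
\big[\Phi(x-i0)^{-1}\Phi(x+i0)\big]_{12}&=-2i\sin(2\pi a_2)\,(p_-q_+-p_+q_-)\\
&=-2\pi i\,b_1\,\frac{\Gamma(1-2a_1)^2}{\prod_{\pm,\pm}\Gamma(1-a_1\pm a_2\pm a_3)}.
\end{aligned} \tag{A.6}
$$
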